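\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[2]{\lVert #1\rVert_{(#2)}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Blow-up for the Zakharov system on $\T^2$\\ by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic Zakharov system
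\[
i\p_tu=-\De u+nu,\qquad \p_{tt}n=\De n+\De|u|^2,\qquad x\in\T^2 .
\]
We give a short proof of the theorem of Kishimoto and Maeda that finite time
blow-up occurs at masses arbitrarily close to the ground state mass. Their
parabolic regularization, modified energy and compactness argument are replaced
by two elementary linear estimates and one contraction.
\end{abstract}

\section{Introduction}

The subject of this note is the Zakharov system on $\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\label{Z}\tag{Z}
\left\{
\begin{aligned}
&i\p_tu=-\De u+nu,\\
&\p_{tt}n=\De n+\De|u|^2,
\end{aligned}
\right.
\end{equation}
with $u$ complex valued and $n$ real valued. In Zakharov's model \cite{Z72} of
Langmuir waves, $u$ is the envelope of the electric field and $n$ is the
fluctuation of the ion density. Blow-up describes the collapse of the wave.

The critical mass for \eqref{Z} is $\norm{Q}_{L^2(\R^2)}^2$, where
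$Q\in H^1(\R^2)$ is the positive radial solution of $\De Q-Q+Q^3=0$. On $\R^2$,
Glangetas and Merle \cite{GM1,GM2} found self-similar blow-up solutions with mass
just above this value, and excluded blow-up at or below it. Kishimoto and Maeda
\cite{KM} carried both results over to $\T^2$. More recently, Ghoul, Liu and
Masmoudi \cite{GLM} proved the stability of the self-similar solutions on $\R^2$,
and Wang \cite{W} found a different blow-up mechanism on $\T^2$ below the energy
space.

Our purpose is to give a simple proof of the main theorem of \cite{KM}. In its
statement, $\hat H^{-1}$ is the space of divergences of real $L^2$ vector fields,
normed by $\norm{|\nabla|^{-1}\,\cdot\,}_{L^2}$. On $\T^2$ it consists of the real
elements of $H^{-1}$ with mean zero, and its norm is equivalent to that of
$H^{-1}$.

\begin{Thm}\label{thm:main}
Let $M>\norm{Q}_{L^2(\R^2)}^2$. For some $T>0$, the system \eqref{Z} has a solution
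with $(u,n,n_t)\in C([0,T);H^1\times L^2\times\hat H^{-1})$ such that
\begin{enumerate}
\item[\rm(i)] $\norm{u(t)}_{L^2}^2<M$ on $[0,T)$;
\item[\rm(ii)] there are $C_1,C_2>0$ such that, on $[0,T)$,
\[
\frac{C_1}{T-t}\le\norm{u(t)}_{H^1}+\norm{n(t)}_{L^2}+\norm{n_t(t)}_{\hat H^{-1}}
\le\frac{C_2}{T-t};
\]
\item[\rm(iii)] for every small $r>0$, both $\nabla u(t)$ and $n(t)$ tend to $0$ in
$L^2(\T^2\setminus B(0,r))$ as $t\to T$.
\end{enumerate}
\end{Thm}

The proof also gives the version with several points, \cite[Corollary 1]{KM}.

\begin{Cor}\label{cor:multi}
Let $x_1,\dots,x_p\in\T^2$ be distinct and $M>p\norm{Q}_{L^2(\R^2)}^2$. Then
Theorem~\ref{thm:main} holds with {\rm(iii)} replaced by the following. For every
small $r>0$, as $t\to T$, both $\nabla u(t)$ and $n(t)$ tend to $0$ in
$L^2(\T^2\setminus\bigcup_jB(x_j,r))$, while
$(T-t)\norm{\nabla u(t)}_{L^2(B(x_j,r))}$ and $(T-t)\norm{n(t)}_{L^2(B(x_j,r))}$
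have positive limits for each $j$.
\end{Cor}

The general scheme comes from the work of Ogawa and Tsutsumi \cite{OgT} and of Burq,
G\'erard and Tzvetkov \cite{BGT} on the nonlinear Schr\"odinger equation. One
localizes a Euclidean blow-up solution and solves for an exponentially small
remainder. We keep the localization used in \cite{KM}, including its correction of
the wave component. What changes is the construction of the remainder, which is the
bulk of that paper.

There are two obstacles to this construction. The system appears to lose a
derivative, and the equation for the remainder has a potential of size
$(T-t)^{-2}$ with a large coefficient. In \cite{KM} they are overcome by solving a
fourth order parabolic regularization, proving uniform bounds with a modified
energy, and extracting a limit. We instead put the potential into the linear
Schr\"odinger operator, and recover two space derivatives from one time derivative.
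The latter device is due, for \eqref{Z}, to Ozawa and Tsutsumi \cite{OzT}; Ginibre
and Velo \cite{GV} used it to construct solutions with prescribed behavior at
infinite time. It is mentioned at the end of \cite[Section 2]{KM}, but set aside
because of the singular potential. Our observation is that, in Sobolev norms adapted
to the blow-up scale, the inverse of the operator with potential gains both two
derivatives and a factor $(T-t)^2$. The remainder is then the fixed point of a
contraction.

Apart from textbook facts on linear equations, we quote only the existence of the
Euclidean profile (Proposition~\ref{prop:GM}), which is also the starting point of
\cite{KM}. No result of \cite{KM}, no Cauchy theory or conservation law for
\eqref{Z}, and no dispersive estimate is needed.

In section~\ref{sec:form} we build the approximate solution and reduce
Theorem~\ref{thm:main} to a perturbation theorem. Section~\ref{sec:lin} contains the
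linear estimates. Section~\ref{sec:fix} contains the contraction and the proof of
Corollary~\ref{cor:multi}.

We close with some notation. Function spaces are over $\T^2$ unless indicated,
$\p^\al$ is a spatial derivative, $\Box=\p_{tt}-\De$, and $\jb{x}=(1+|x|^2)^{1/2}$.
Since \eqref{Z} is invariant under $(u,n)(t)\mapsto(\bar u,n)(T-t)$, we put the
singularity at $t=0$ from now on and work with $0<t\le1$. For
$f(t,x)=\sum_{m\in\Z^2}\hat f(t,m)e^{im\cdot x}$ we define two functions of $t$:
\begin{gather*}
\sn{f}{k}:=\Big(\sum_m\jb{tm}^{2k}|\hat f(t,m)|^2\Big)^{1/2}
\sim\sum_{|\al|\le k}t^{|\al|}\norm{\p^\al f(t)}_{L^2},\\
[f]_k:=\sn{f}{k}+t^2\sn{f_t}{2}.
\end{gather*}
Only $k=2$ and $k=4$ will be used in these norms. The constants in $\lesssim$ and
$\sim$ never depend on $t$ or on the length $T$ of the time interval.

\section{Formulation}\label{sec:form}

We start from the profiles of Glangetas and Merle.

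\begin{Prop}[\cite{GM1}]\label{prop:GM}
For small $\la>0$ there are smooth, real, radial functions $P_\la,N_\la$ on $\R^2$
which solve
\begin{equation}\label{profile}
\De P-P=NP,\qquad \la^2(r^2N_{rr}+6rN_r+6N)-\De N=\De P^2,
\end{equation}
and satisfy $(P_\la,N_\la)\to(Q,-Q^2)$ in $H^1(\R^2)\times L^2(\R^2)$ as $\la\to0$.
For each such $\la$ there is $\delta>0$ such that, for all $\al$,
\[
|\p^\al P_\la(y)|\lesssim_{\al,\la}e^{-\delta|y|},\qquad
|\p^\al N_\la(y)|\lesssim_{\al,\la}\jb{y}^{-3-|\al|}.
\]
\end{Prop}

The decay is usually stated for radial derivatives; for smooth radial functions the
two forms are equivalent. We fix $\la$ so small that $P=P_\la$ and $N=N_\la$ are
nonzero, and allow constants to depend on it. With $y=x/(\la t)$, the equations
\eqref{profile} say that
\[
\tilde U=\frac1{\la t}\exp\Big(-\frac{i}{\la^2t}+\frac{i\la^2t|y|^2}4\Big)P(y),
\qquad \tilde W=\frac1{(\la t)^2}N(y)
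\]
solve \eqref{Z} on $(0,\infty)\times\R^2$. In the variables $(t,y)$, the operators
$t\nabla_x$ and $t\p_t$ become $\la^{-1}\nabla_y$ and $t\p_t-y\cdot\nabla_y$.
Therefore, for all $j$ and $\al$,
\begin{equation}\label{pointwise}
|\p_t^j\p^\al\tilde U|\lesssim t^{-1-2j-|\al|}e^{-\delta|y|/2},\qquad
|\p_t^j\p^\al\tilde W|\lesssim t^{-2-j-|\al|}\jb{y}^{-3-|\al|}.
\end{equation}
In particular, for each $r>0$,
\begin{equation}\label{tail}
|\p^\al\tilde U|+|\p^\al\tilde W|\lesssim_{r,\al}t\qquad\text{on }\{|x|\ge r\}.
\end{equation}

We transfer this solution to $\T^2$ as in \cite{KM}. Fix $0<R\le1$ and
$\psi\in C_c^\infty(B(0,2R))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,R)$. For
$0<t\le T_0:=R/2$ set
\[
U:=\psi\tilde U,\qquad W:=\psi\tilde W+Z,
\]
where $Z$ is the real solution on $\T^2$ of
\begin{gather*}
\Box Z=g:=\De|U|^2-\psi\De|\tilde U|^2+2\nabla\psi\cdot\nabla\tilde W+\tilde W\De\psi,\\
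Z(0)=0,\qquad Z_t(0)=a\psi(1-\psi),
\end{gather*}
and $a\in\R$ is chosen below. The source $g$ and the initial data are supported in
$\{R\le|x|\le2R\}$. By \eqref{tail}, $g$ is bounded in every $H^k$ up to $t=0$.
Duhamel's formula and the finite speed of propagation show that $Z$ is smooth for
$t>0$ and that
\begin{equation}\label{Zbound}
t^{-1}\norm{Z}_{H^k}+\norm{Z_t}_{H^k}\lesssim_k1,\qquad
\operatorname{supp}Z(t)\subset\{R/2\le|x|\le5R/2\}.
\end{equation}
Since $g=\De|U|^2-\Box(\psi\tilde W)$, the wave equation holds exactly:
\begin{equation}\label{exactwave}
\Box W=\De|U|^2 .
\end{equation}
It follows that $\int W_t\,dx$ is independent of $t$. It is an affine function of
$a$ with slope $\int\psi(1-\psi)>0$, and we choose $a$ so that
\begin{equation}\label{mean}
\int_{\T^2}W_t\,dx=0 .
\end{equation}

The error in the Schr\"odinger equation is
\begin{equation}\label{F}
F:=WU-(i\p_t+\De)U .
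\end{equation}
Let $\om(t):=e^{-\mu/t}$ with $\mu:=\delta R/(12\la)$. We claim that
\begin{equation}\label{hyp}
[U]_4\lesssim1,\qquad [W]_4\lesssim t^{-1},\qquad [F]_2\lesssim\om^2 .
\end{equation}
The first two bounds follow from \eqref{pointwise}, \eqref{Zbound} and
$dx=(\la t)^2dy$. On $B(0,R/2)$ we have $(U,W)=(\tilde U,\tilde W)$, so $F=0$ there.
Outside this ball $e^{-\delta|y|/2}\le\om^3$. Each term of $F$ contains $U$ or one of
its derivatives, so \eqref{pointwise} and \eqref{Zbound} give
$[F]_2\lesssim t^{-C}\om^3\lesssim\om^2$.

These properties are enough to correct $(U,W)$ to an exact solution.

\begin{Thm}\label{thm:perturb}
Let $\mu>0$, $\om=e^{-\mu/t}$ and $0<T_0\le1$. Let $U,W$ be any smooth functions on
$(0,T_0]\times\T^2$, with $W$ real, which satisfy \eqref{exactwave} and \eqref{hyp},
where $F$ is defined by \eqref{F}. Then, for some $T\in(0,T_0]$, \eqref{Z} has a
solution $(U+v,W+z)$ on $(0,T]$ such that
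\[
v\in C((0,T];H^4)\cap C^1((0,T];H^2),\qquad z\in C^1((0,T];H^2),
\]
$z$ is real with mean zero, and $[v]_4+[z]_2\lesssim\om$.
\end{Thm}

Theorem~\ref{thm:perturb} is proved in the next two sections. Let us first deduce
the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=1$ and $\la$ so small that $\norm{P}_{L^2(\R^2)}^2<M$. Let
$(u,n)=(U+v,W+z)$ be given by Theorem~\ref{thm:perturb}. By \eqref{mean}, $n_t$ has
mean zero, so $(u,n,n_t)\in C((0,T];H^1\times L^2\times\hat H^{-1})$. Moreover,
\begin{equation}\label{small}
\norm{v}_{H^1}+\norm{z}_{L^2}+\norm{z_t}_{L^2}\lesssim t^{-2}\om\to0\qquad(t\to0).
\end{equation}
It remains to examine $(U,W)$. Let $0<r<R$. By scaling, \eqref{tail} and
\eqref{Zbound},
\begin{equation}\label{outer}
\norm{U}_{L^2}\le\norm{P}_{L^2(\R^2)},\qquad
\norm{\nabla U}_{L^2(\T^2\setminus B(0,r))}+\norm{W}_{L^2(\T^2\setminus B(0,r))}
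\lesssim_r t .
\end{equation}
On $B(0,r)$ we have $|\nabla U|=(\la t)^{-2}|\nabla P(y)+\frac i2\la^2tyP(y)|$ and
$W=\tilde W+Z$. Changing variables to $y$, we find as $t\to0$ that
\begin{equation}\label{inner}
\la t\norm{\nabla U}_{L^2(B(0,r))}\to\norm{\nabla P}_{L^2(\R^2)}>0,\qquad
\la t\norm{W}_{L^2(B(0,r))}\to\norm{N}_{L^2(\R^2)}>0 .
\end{equation}
Finally, $\tilde W$ is homogeneous of degree $-2$ in $(t,x)$, so
$\tilde W_t=-\nabla\cdot V$ with $V=x\tilde W/t$. Hence
$W_t=-\nabla\cdot(\psi V)+\nabla\psi\cdot V+Z_t$, and
\begin{equation}\label{Wt}
\norm{W_t}_{H^{-1}}\lesssim\norm{V}_{L^2(\R^2)}+1
=t^{-1}\norm{yN}_{L^2(\R^2)}+1\lesssim t^{-1}.
\end{equation}
Now decrease $T$ and reverse time. In view of \eqref{small}, properties (i) and
(iii) follow from \eqref{outer}, and (ii) follows from \eqref{outer}--\eqref{Wt}.
\end{proof}

To prove Theorem~\ref{thm:perturb}, put $L:=i\p_t+\De-W$. By \eqref{exactwave} and
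\eqref{F}, the pair $(U+v,W+z)$ solves \eqref{Z} if and only if
\begin{equation}\label{remainder}
\left\{
\begin{aligned}
&Lv=F+(U+v)z,\\
&\Box z=\De\big(|U+v|^2-|U|^2\big).
\end{aligned}
\right.
\end{equation}
We shall solve the second equation for $z$ and insert the result into the first.
In the scaled norms, one round of this iteration changes sizes as follows:
\[
\underbrace{v}_{\om}\ \longmapsto\
\underbrace{|U+v|^2-|U|^2}_{t^{-1}\om}\ \longmapsto\
\underbrace{z}_{t\om}\ \longmapsto\
\underbrace{(U+v)z}_{\om}\ \longmapsto\
\underbrace{L^{-1}\big((U+v)z\big)}_{t^2\om}.
\]
The second arrow exchanges two space derivatives for one time derivative, and the
fourth exchanges them back. So no regularity is lost, and a factor $t^2$ is gained.

\section{Linear Estimates}\label{sec:lin}

From now on $U,W,\om$ are as in Theorem~\ref{thm:perturb}, and $0<T\le T_0$. We first
record that a product costs $t^{-1}$ and that an integration in time gains $t^2$.

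\begin{Lem}\label{lem:basic}
For $0<t\le1$, $k\in\{2,4\}$ and $b\in\R$,
\begin{gather}
\norm{f}_{L^\infty}\lesssim t^{-1}\sn f2,\qquad
\sn{fh}k\lesssim t^{-1}\sn fk\sn hk,\qquad
[fh]_2\lesssim t^{-1}[f]_2[h]_2,\label{product}\\
\int_0^ts^b\om(s)\,ds\lesssim_bt^{b+2}\om(t).\label{integral}
\end{gather}
\end{Lem}

\begin{proof}
Since $\sum_m\jb{tm}^{-4}\lesssim t^{-2}$, the Cauchy--Schwarz inequality gives
$\norm{\hat f}_{\ell^1}\lesssim t^{-1}\sn f2$, and the first bound follows. From
$\jb{t(m+m')}^k\lesssim\jb{tm}^k+\jb{tm'}^k$ and Young's inequality we get
$\sn{fh}k\lesssim\sn fk\norm{\hat h}_{\ell^1}+\norm{\hat f}_{\ell^1}\sn hk$. This
proves the second bound, and the third follows by the Leibniz rule in $t$. For
\eqref{integral}, substitute $1/s=1/t+\sigma$. The integral becomes
\[
t^{b+2}\om(t)\int_0^\infty(1+t\sigma)^{-b-2}e^{-\mu\sigma}\,d\sigma
\le t^{b+2}\om(t)\int_0^\infty(1+\sigma)^{|b+2|}e^{-\mu\sigma}\,d\sigma .\qedhere
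\]
\end{proof}

Let $\D$ be the space of smooth functions on $(0,T]\times\T^2$ which vanish for all
sufficiently small $t$. For $f,\rho\in\D$, let $Sf$ and $K\rho$ be the unique
solutions in $\D$ of
\begin{equation}\label{SK}
L(Sf)=f,\qquad \Box(K\rho)=\De\rho .
\end{equation}
They are obtained by solving a linear Cauchy problem with zero data at a small
positive time. Since $W$ is smooth for $t>0$, its singularity plays no role in their
existence. Note that $K\rho$ has mean zero, and is real if $\rho$ is.

The next lemma is the key estimate.

\begin{Lem}\label{lem:S}
If $f\in\D$ and $[f]_2\le\om$ on $(0,T]$, then $[Sf]_4\lesssim t^2\om$ on $(0,T]$.
\end{Lem}

\begin{proof}
We first show that, for $w\in\D$ and fixed $b\in\R$,
\begin{equation}\label{gain}
\sn{Lw}2\lesssim t^b\om\ \text{ on }(0,T]\quad\Longrightarrow\quad
\sn w2\lesssim t^{b+2}\om\ \text{ on }(0,T].
\end{equation}
As $W$ is real, every $\phi\in\D$ satisfies
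$\frac d{dt}\norm\phi_{L^2}^2=2\Im\int(L\phi)\bar\phi\,dx$, and hence
\begin{equation}\label{L2}
\norm{\phi(t)}_{L^2}\le\int_0^t\norm{L\phi(s)}_{L^2}\,ds .
\end{equation}
We prove $\norm{\p^\al w}_{L^2}\lesssim t^{b+2-|\al|}\om$ for $|\al|\le2$ by induction
on $|\al|$. We have
\[
L\p^\al w=\p^\al Lw+\sum_{\beta\le\al,\ \beta\ne\al}\binom\al\beta
(\p^{\al-\beta}W)\,\p^\beta w,
\]
where the sum is empty for $\al=0$. By \eqref{hyp} and \eqref{product},
$\norm{\p^\gamma W}_{L^\infty}\lesssim t^{-2-|\gamma|}$ for $|\gamma|\le2$. With the
induction hypothesis, this shows that every term on the right is
$O(t^{b-|\al|}\om)$ in $L^2$. Now \eqref{L2} and \eqref{integral} complete the
induction and prove \eqref{gain}.

Let $v=Sf$. Taking $b=0$ in \eqref{gain}, we get $\sn v2\lesssim t^2\om$. Next,
$Lv_t=f_t+W_tv$, and $\sn{W_t}2\lesssim t^{-3}$ by \eqref{hyp}. Thus
\[
\sn{Lv_t}2\lesssim t^{-2}\om+t^{-1}\cdot t^{-3}\cdot t^2\om\lesssim t^{-2}\om,
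\]
and \eqref{gain} with $b=-2$ gives $\sn{v_t}2\lesssim\om$. Finally,
$\sn{Wv}2\lesssim t^{-2}\sn v2\lesssim\om$, so the equation $\De v=f+Wv-iv_t$ gives
$\sn{\De v}2\lesssim\om$. Therefore
\[
[v]_4=\sn{v-t^2\De v}2+t^2\sn{v_t}2\lesssim t^2\om .\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:K}
If $\rho\in\D$ and $\sn\rho4\le t^{-1}\om$ on $(0,T]$, then $[K\rho]_2\lesssim t\om$
on $(0,T]$.
\end{Lem}

\begin{proof}
For $z=K\rho$ we have $z_t=\int_0^t\cos((t-s)|\nabla|)\De\rho(s)\,ds$. Hence, for
$|\al|\le2$, \eqref{integral} yields
\[
\norm{\p^\al z_t(t)}_{L^2}\lesssim\int_0^ts^{-3-|\al|}\om(s)\,ds
\lesssim t^{-1-|\al|}\om(t).
\]
One more integration gives $\norm{\p^\al z}_{L^2}\lesssim t^{1-|\al|}\om$. These two
bounds are the claim.
\end{proof}

\section{Contraction}\label{sec:fix}

For $k=2,4$, the functions $f\in C((0,T];H^k)\cap C^1((0,T];H^2)$ with
\[
\norm f_{X^k}:=\sup_{0<t\le T}\om(t)^{-1}[f]_k(t)<\infty
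\]
form a Banach space. Let $X^k$ be the closure of $\D$ in it. By Lemma~\ref{lem:S},
$S$ extends to a linear map $X^2\to X^4$ with
\begin{equation}\label{Sbound}
\norm{Sf}_{X^4}\lesssim T^2\norm f_{X^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
We first check that $F\in X^2$. By \eqref{hyp}, $\norm F_{X^2}\lesssim1$. Let $\chi$
be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
$\chi(t/\ep)F\in\D$, and \eqref{hyp} gives
$\norm{F-\chi(t/\ep)F}_{X^2}\lesssim\om(2\ep)\to0$ as $\ep\to0$.

Let $\mathcal B$ be the closed unit ball of $X^4$. For $v\in\mathcal B\cap\D$ define
two elements of $\D$ by
\[
z(v):=K\big(|U+v|^2-|U|^2\big),\qquad G(v):=(U+v)\,z(v).
\]
Let $v,v'\in\mathcal B\cap\D$ and $d:=\norm{v-v'}_{X^4}$. We have
$[U+v]_4+[U+v']_4\lesssim1$ and
\[
|U+v|^2-|U+v'|^2=\Re\big(\overline{(2U+v+v')}\,(v-v')\big).
\]
By \eqref{product}, the norm $\sn{\cdot}4$ of this difference is
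$\lesssim d\,t^{-1}\om$. So Lemma~\ref{lem:K} gives
\begin{equation}\label{zLip}
[z(v)-z(v')]_2\lesssim d\,t\om,\qquad [z(v')]_2\lesssim t\om,
\end{equation}
where the second bound follows from the first and $z(0)=0$. Using \eqref{product}
again,
\begin{equation}\label{GLip}
[G(v)-G(v')]_2\lesssim t^{-1}[U+v]_2\,[z(v)-z(v')]_2+t^{-1}[v-v']_2\,[z(v')]_2
\lesssim d\,\om .
\end{equation}
Since $\mathcal B\cap\D$ is dense in $\mathcal B$, both $z$ and $G$ extend to
Lipschitz maps $\mathcal B\to X^2$ which satisfy the same bounds.

Set $\Phi(v):=S(F+G(v))$. By \eqref{Sbound}, \eqref{GLip} and $G(0)=0$,
\[
\norm{\Phi(v)}_{X^4}\le CT^2,\qquad
\norm{\Phi(v)-\Phi(v')}_{X^4}\le CT^2\norm{v-v'}_{X^4}\qquad(v,v'\in\mathcal B),
\]
with $C$ independent of $T$. If $CT^2\le1/2$, then $\Phi$ is a contraction of
$\mathcal B$. Let $v$ be its fixed point and $z=z(v)$. Convergence in $X^2$ or $X^4$
implies convergence in $C^1(I;H^2)$ for each compact interval $I\subset(0,T]$, and
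$H^2$ is an algebra. Hence the equations \eqref{SK} and the identity
$G(v)=(U+v)z(v)$ pass to the limit, and $(v,z)$ solves \eqref{remainder}. For the
same reason $z$ is real with mean zero. Finally, $[v]_4\le\om$ because
$v\in\mathcal B$, and $[z]_2\lesssim\om$ by \eqref{zLip}.
\end{proof}

We finish with the case of several points. As in \cite{Godet,KM}, we add copies of
the approximate solution with disjoint supports.

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Choose $\la$ with $p\norm P_{L^2(\R^2)}^2<M$, and $R\le1$ so small that the balls
$B(x_j,3R)$ are disjoint. By \eqref{Zbound}, the functions $U,W$ of
section~\ref{sec:form} are supported in $B(0,3R)$. Their translates therefore do not
interact, and the pair
\[
\sum_{j=1}^pU(t,x-x_j),\qquad\sum_{j=1}^pW(t,x-x_j)
\]
satisfies \eqref{exactwave}, \eqref{mean} and \eqref{hyp}, with error
$\sum_jF(t,x-x_j)$. Theorem~\ref{thm:perturb} corrects it to a solution whose
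remainder obeys \eqref{small}. We apply \eqref{outer}--\eqref{Wt} to each summand,
decrease $T$ and reverse time. This gives all the assertions.
\end{proof}

\end{document}
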